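# Exact pairing boundary and tricritical point of the two-sublattice fermionic Ising spin glass in a transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary of the local pairing (PAIR) phase in the half-filled two-sublattice fermionic Ising spin glass with a BCS coupling $g$ and a transverse field $\Gamma$. We use neither the static approximation nor replicas. We prove that a dynamical one-site formula gives the exact quenched Grand Canonical potential whenever its maximizer is paired. Where the unpaired system is a stable annealed paramagnet, this yields the transition line and an exact equation for the tricritical point. For $\Gamma>0$ the static values are already in error at second order in the disorder strength. The transition is first order, out of any magnetic phase, whenever $\cosh(\Gamma/T)>2$. Above an explicit field we also solve the low temperature transition. It ends at $g=4e_0$, where $-e_0$ is the ground state energy per site of the unpaired magnet.

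## 1 Introduction

Doping can drive heavy fermion compounds and cuprates through antiferromagnetic (AF), spin glass (SG) and superconducting states. Fermionic spin glasses with a local BCS interaction are simple models of this competition. On a single lattice they have a PAIR phase whose boundary changes order at a tricritical point [1, 2], and a transverse field displaces that point [3]. Magalhães, Zimmer, Kipper and Callegari [4] brought in the AF phase through the two-sublattice coupling of Korenblit and Shender [5]. They obtained the PAIR line, its tricritical point and their dependence on $\Gamma$.

These results rest on the static approximation and the replica symmetric ansatz. One step of replica symmetry breaking has been added on one lattice at $\Gamma=0$ [2], and on two sublattices without pairing [6], in both cases with static correlations. Moreover, a Landau expansion does not exclude an earlier jump to a distant solution, such as one that is both paired and glassy or one that is paired on a single sublattice.

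Rigorous results exist for models without pairing. For the transverse field Sherrington–Kirkpatrick model, Leschke, Rothlauf, Ruder and Spitzer [7] derived the annealed free energy, whose stationarity condition is the dynamical equation of Bray and Moore [8]. They showed that it is exact at weak disorder. Manai and Warzel proved a quantum Parisi formula [9], solved the model with constrained self-overlap [10] and excluded glassy order at high field [11]. Chen, Ho and Issa [12] recently characterized the free energy of non-convex classical vector spin glasses through a Hamilton–Jacobi equation. None of these works locates a pairing transition.

Our purpose is to determine the PAIR line of Ref. [4] exactly. The main new step is a proof that every paired maximizer of the annealed problem is stable against glassy order, with no assumption of weak disorder. A second step bounds the pairing amplitude from below in the quenched system, whatever its magnetic state. One part of the line remains open, and we describe it in the conclusions.

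In section 2 we derive the exact potential of the PAIR phase. In section 3 we obtain the transition line, the tricritical point and the low temperature boundary. Section 4 contains our conclusions.

## 2 General Formulation

Each sublattice $p=1,2$ has $N$ sites, labelled $i$ and $l$ respectively. At zero chemical potential the Hamiltonian of Ref. [4] is

$$H=-\sum_{i,l}J_{il}S^z_iS^z_l-2\Gamma\sum_{\text{sites}}S^x-\frac gN\sum_pT_p^+T_p^-,\qquad T_p^+=\sum_{k\in p}c^\dagger_{k\uparrow}c^\dagger_{k\downarrow}.\tag{1}$$

The $J_{il}$ are independent Gaussians with mean $-4J_0/N$ and variance $32J^2/N$, where $J>0$ and $J_0,\Gamma\ge0$. We flip the spins of sublattice 2 and write $\sigma=2S^z$. The couplings $K_{il}$ between the $\sigma$'s then have mean $J_0/N$ and variance $2J^2/N$. We put

$$G=\beta g,\qquad \gamma=\beta\Gamma,\qquad b=\sqrt2\,\beta J,\qquad j=\beta J_0,$$

and study $P(g)=-\beta\Omega=\lim(2N)^{-1}\,\mathbb E\ln\mathrm{Tr}\,e^{-\beta H}$.

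The function $P$ is convex in $G$, and $\partial P/\partial G$ is the mean square of the two pairing amplitudes $\eta_p$. The transition lies at $g_c=\sup\{g:P(g)=P(0)\}$. It is *continuous* if the right derivative of $P$ vanishes there, and *first order* otherwise.

**Elimination of the pairing term.** The parity of every site is conserved. Singly occupied sites carry a spin, and we call them magnetic. The other sites carry a pseudospin $1/2$, on which alone the pairing term acts [13].

Let $S(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$. For $nN$ pseudospins, total spin $L$ has multiplicity $\exp[nNS(\frac12+\frac L{nN})+O(\ln N)]$, and the largest eigenvalue of $T^+T^-$ is $L^2+O(N)$. Their trace is therefore $\exp[NB(n)+O(\ln N)]$, with

$$B(n)=\max_{x\ge0}\Big[n\ln w(x)-\frac{x^2}G\Big],\qquad w(x)=2\cosh x .\tag{2}$$

A magnetic site is represented by a periodic path $\sigma:[0,1]\to\{\pm1\}$. Its measure $\nu$ gives a weight $\gamma\,d\tau$ to each flip and has mass $z_0=2\cosh\gamma$. A nonmagnetic site is represented by the path $\sigma=0$.

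Let $\mathcal Z_N(w_1,w_2)$ be the integral of $\exp\big(\beta\sum K_{il}\langle\sigma_i,\sigma_l\rangle\big)$ with the measure $w_p\delta_0+\nu$ on each site of sublattice $p$. Here $\langle\cdot,\cdot\rangle$ is the $L^2$ product. The quantity $N^{-1}\ln\mathcal Z_N$ is self-averaging by Gaussian concentration, and we call the limit of its mean $F(w_1,w_2)$. Interchanging the maximum over $x$ with the maximum over the numbers of magnetic sites gives

$$2P=\max_{x_1,x_2\ge0}\Big[F\big(w(x_1),w(x_2)\big)-\frac{x_1^2+x_2^2}G\Big],\qquad x_p=G\eta_p .\tag{3}$$

The finite size functions are equicontinuous in $(\beta,w_1,w_2)$, so $F$ exists along subsequences. All our statements hold along every such subsequence.

**The one-site problem.** For a symmetric kernel $\Lambda(\tau,\tau')$ and a field $h(\tau)$, let

$$Z(\Lambda,h)=\int\nu(d\sigma)\,e^{\langle\sigma,\Lambda\sigma\rangle/2+\langle h,\sigma\rangle}.$$

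We write $Z=Z(\Lambda,0)$, and $c(\tau,\tau')$ for the normalized correlation of $\sigma(\tau)\sigma(\tau')$ at $h=0$. The $L^2$ norm of functions and kernels is $|\cdot|$, and the operator norm is $\|\cdot\|$. Thus $\|c\|\le|c|\le1$. Define

$$\Phi=S(\rho)+\rho\ln Z(\Lambda,h)+(1-\rho)\ln w(x)-\frac{x^2}G-\frac{|\Lambda|^2}{4b^2}-\frac{|h|^2}{2j},\tag{4}$$

$$f(\rho)=\max_{x,\Lambda,h}\Phi,\qquad P_A(g)=\max_{0\le\rho\le1}f(\rho).\tag{5}$$

It is understood that $h=0$ if $j=0$, and $x=0$ if $g=0$. Maximizing first over $\rho$ turns the first three terms of $\Phi$ into $\ln[w+Z(\Lambda,h)]$.

Maximizers exist, because $Z(\Lambda,h)$ is weakly continuous on bounded sets. All moments of $\nu$ are nonnegative, so we may take $\Lambda\ge0$ and $h\ge0$ pointwise. A maximizer with $h=0$ satisfies

$$\rho=\frac Z{Z+w},\qquad \Lambda=b^2\rho\,c,\qquad n\tanh x=\frac{2x}G,\qquad n=1-\rho .\tag{6}$$

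The static paramagnetic and PAIR solutions of Ref. [4] result from restricting $\Lambda$ to constants.

**Upper bound.** Let $Q_p=N^{-1}\sum\sigma\otimes\sigma$ and $m_p=N^{-1}\sum\sigma$, summed over sublattice $p$. The disorder average of the Boltzmann weight is

$$e^{N[b^2\langle Q_1,Q_2\rangle/2+j\langle m_1,m_2\rangle]}\le\prod_pe^{N[b^2|Q_p|^2/4+j|m_p|^2/2]}.$$

We apply Cramér's theorem in Hilbert space and Varadhan's lemma [14] to each factor, as in Ref. [7]. For $\rho N$ magnetic sites its integral has the exponential rate

$$\max_{\Lambda,h}\big[\rho\ln Z(\Lambda,h)-|\Lambda|^2/4b^2-|h|^2/2j\big].$$

By Jensen's inequality, the sectors with magnetic densities near $(\rho_1,\rho_2)$ contribute at most $f(\rho_1)+f(\rho_2)+o(1)$ to $2P$. In particular $P\le P_A$.

**Lower bound.** We first adapt Newman's Gaussian bound [15] to a fermionic site.

**Lemma 1.** *Let $\Lambda\ge0$, let $w\in\{0,2\}$, and put $\pi_w=(w\delta_0+e^{\langle\sigma,\Lambda\sigma\rangle/2}\nu)/(w+Z)$. Then for every $h$,*

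$$\int e^{\langle h,\sigma\rangle}d\pi_w\le\exp\Big[\frac Z{w+Z}\,\frac{\|c\|\,|h|^2}2\Big].\tag{7}$$

*Proof.* Sample the path at $M$ equally spaced times. At $\Lambda=0$ the unnormalized Laplace transform is $w+\mathrm{Tr}\,U$, where $U=\prod_ke^{h_k\sigma^z}e^{\gamma\sigma^x/M}$ and $\det U=1$. A zero would require $U$ to have an eigenvalue of modulus one.

The factors $e^{\gamma\sigma^x/M}$ preserve the Hermitian form $\sigma^z$. The factors $e^{h_k\sigma^z}$ strictly increase it when $\mathrm{Re}\,h_k>0$. In that region $U^\dagger\sigma^zU>\sigma^z$, which excludes such an eigenvalue.

Lieb and Sokal [16] proved that this absence of zeros survives multiplication of the measure by a ferromagnetic pair interaction. Hence, for $h\ge0$, the normalized transform at the field $\lambda h$ is an even entire function of $\lambda$, of exponential type, with only imaginary zeros. It equals $\prod_k(1+\lambda^2/a_k^2)$, which is at most $\exp[\frac12\lambda^2\,\mathrm{Var}\langle h,\sigma\rangle]$.

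For a general $h$, replacing $h(\tau)$ by its modulus increases the transform, since all moments are nonnegative. Dominated convergence as $M\to\infty$ gives (7). ∎

The next lemma is a second moment estimate [17] with the self-overlap held fixed, a constraint also used in Ref. [10].

**Lemma 2.** *Let $0<\rho<1$ and $\Lambda=b^2C\ge0$, with $C=\rho c$. Put $\pi=(1-\rho)\delta_0+\rho\pi_0$. Suppose that $\int e^{\langle h,\sigma\rangle}d\pi\le e^{\chi|h|^2/2}$ for all $h$, and that $b^2\chi\|C\|<1$. Then $P\ge\Phi(\rho,x,\Lambda,0)$ for every $x$.*

*Proof.* The averaged $\ln\mathrm{Tr}\,e^{-\beta H}$ is even and convex in $J_0$, so we may take $J_0=0$. Fix a small $\epsilon>0$ and a projector $\Pi$ of finite rank $d$ with $\mathrm{tr}(1-\Pi)C<\epsilon$. Let $\mathcal A$ be the set of paths for which, on both sublattices,

$$|Q_p-C|\le\epsilon,\qquad|\mathrm{tr}\,Q_p-\rho|\le\epsilon,\qquad\mathrm{tr}(1-\Pi)Q_p\le\epsilon .$$

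Put $X=\beta\sum K_{il}\langle\sigma_i,\sigma_l\rangle$ and $W=\int_{\mathcal A}e^{X-\mathbb EX^2/2}\,d\pi^{\otimes2N}$. The law of large numbers gives $\mathbb EW\to1$. Since $\mathbb EX^2=Nb^2\langle Q_1,Q_2\rangle$, restricting the trace to $\mathcal A$ gives

$$\mathrm{Tr}\,e^{-\beta H}\ge W\,e^{2N[\Phi-O(\epsilon)]+O(\ln N)} .$$

For two configurations in $\mathcal A$, let $R_p=N^{-1}\sum\sigma\otimes\sigma'$. The integrand of $\mathbb EW^2$ is

$$e^{Nb^2\langle R_1,R_2\rangle}\le\prod_pe^{Nb^2|R_p|^2/2}.$$

The Cauchy–Schwarz inequality gives $|R_p|^2\le|\Pi R_p\Pi|^2+2\epsilon$. Let $A$ be a standard Gaussian $d\times d$ matrix on the range of $\Pi$. For fixed $\sigma'$ in $\mathcal A$,

$$\int e^{Nb^2|\Pi R\Pi|^2/2}d\pi^{\otimes N}=\mathbb E_A\prod_i\int e^{b\langle\sigma,A\sigma_i'\rangle/\sqrt N}d\pi\le\mathbb E_A\,e^{b^2\chi\,\mathrm{tr}(AQ'A^{T})/2}.$$

The last expression is at most $[1-b^2\chi(\|C\|+\epsilon)]^{-d^2/2}$. Therefore $\mathbb EW^2\le\mathrm{const}\cdot e^{2Nb^2\epsilon}$. By the Paley–Zygmund inequality, $W\ge1/4$ with probability at least $\mathrm{const}\cdot e^{-2Nb^2\epsilon}$.

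As a function of the standard Gaussian couplings, $\ln\mathrm{Tr}\,e^{-\beta H}$ has Lipschitz constant $b\sqrt N$. Gaussian concentration then gives $P\ge\Phi-O(\sqrt\epsilon)$. ∎

We can now solve the PAIR phase. Let $g_A=\sup\{g:P_A(g)=P_A(0)\}$.

**Theorem 1.** *For all $T,\Gamma,J,J_0$, every maximizer of $\Phi$ with $x>0$ has $h=0$ and $b^2\rho|c|^2<1$. If such a maximizer exists, then $P=P_A$. In particular, $P=P_A$ for all $g>g_A$.*

*Proof.* Suppose that $x>0$ and $h\ne0$. Replace $h$ by $\lambda h$, and vary $(x^2,\lambda^2)$ along the line on which $x^2/G+\lambda^2|h|^2/2j$ is constant. The function $w$ is strictly convex in $x^2$. The function $Z(\Lambda,\lambda h)$ is a power series in $\lambda^2$ with nonnegative coefficients. So $w+Z$ has no interior maximum on this line, and $h=0$.

Put

$$t=b^2\rho,\qquad v=t|c|^2/2,\qquad r=n/\rho=w/Z .$$

We must show that $v<1/2$. Compare $\Lambda$ with the constant kernel $t$, keeping only the paths without flips. This gives $\ln Z-v/2\ge\ln2+t/4$. Since $t\ge2v$,

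$$Z\ge2e^v,\qquad\cosh x\ge re^v .\tag{8}$$

At another density $\rho'$, use the trial kernel $\rho'\Lambda/\rho$. Jensen's inequality gives

$$f(\rho')\ge\psi(\rho'):=S(\rho')+\rho'(\ln Z-v)+\frac{v\rho'^2}{2\rho}+B(1-\rho'),$$

with equality at $\rho'=\rho$. So $\rho$ maximizes $\psi$.

From (2) we have $B'(n)=\ln w$ and $B''(n)=1/(nk(x))$, where

$$k(x)=\frac{\coth x}x-\frac1{\sinh^2x}=\sum_{m\ge1}\frac{4\pi^2m^2}{(x^2+\pi^2m^2)^2}.$$

The function $k$ decreases from $k(0)=2/3$. The condition $\psi''(\rho)\le0$ reads

$$r(1-v)\ge\frac1{k(x)}-1 .\tag{9}$$

The condition $\psi(n)\le\psi(\rho)$, together with $B(\rho)\ge\rho\ln2$, gives

$$\frac v2(r-1)^2-(r-1)\ln r-\ln\cosh x+\frac r2\,x\tanh x\le0 .\tag{10}$$

Assume that $v\ge1/2$. Then (8) and (9) give $r\ge R(x):=2/k(x)-2$ and $\cosh x\ge\sqrt e\,R(x)$. The function $R$ is increasing, with

$$R(0)=1,\qquad R(1)>1.39,\qquad R(1.4)>1.76,\qquad R(1.7)>2 .$$

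Also $\cosh1<\sqrt e$, $\cosh1.4<1.39\sqrt e$ and $\cosh1.7<1.76\sqrt e$. We conclude in turn that $x>1$, $x>1.4$, $x>1.7$ and $r>2$.

The increasing function $x\tanh x-\ln\cosh x$ exceeds $1/2$ at $x=1.7$. Together with $\ln\cosh x\ge\ln r+1/2$, this shows that the left side of (10) exceeds

$$\frac r4\Big(r-\frac1r-2\ln r\Big)>0 .$$

This contradiction proves that $v<1/2$.

By Lemma 1 with $w=0$, we may take $\chi=\|c\|$ in Lemma 2. Then $b^2\chi\|C\|\le2v<1$, and so $P\ge P_A$. ∎

For $g>g_A$ the exact potential is thus the annealed one, and it is locally independent of $J_0$. Neither glassy order, nor AF order, nor unequal pairing of the sublattices can lower it.

## 3 Phase diagrams

**The boundary with the paramagnet.** Let $\mathcal N$ be the set of parameters for which, at $g=0$, $\Phi$ has a maximizer with $\Lambda\ge0$, $h=0$ and $b\rho\|c\|<1$. This set contains every point with

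$$\max(b,j)<1+e^{-b^2/2}/\cosh\gamma .\tag{11}$$

Indeed, stationarity gives $\Lambda\le b^2$, so $Z\le z_0e^{b^2/2}$. Condition (11) then implies $\max(b,j)\,Z/(2+Z)<1$, and (7) with $w=2$ forces $h=0$.

Each path has $|\sigma\otimes\sigma|=1$, so the Hessian of $\ln Z$ in $\Lambda$ is at most $1/4$. For $t<2$, the function $\ln Z-|\Lambda|^2/4t$ is therefore strictly concave. Its maximizer $\Lambda_t$ depends smoothly on $t$ and is the unique solution of $\Lambda=tc$. We define

$$Z_t=Z(\Lambda_t,0),\qquad\theta(t)=t\,\frac{d\ln Z_t}{dt}.$$

**Theorem 2.** *In $\mathcal N$ one has $P=P_A$ for all $g$, and $g_c=g_A$. If $\cosh\gamma\le2$, the equation*

$$Z_t+4\theta(t)=4\tag{12}$$

*has a unique root $t_*$ in $[0,1]$, and $b_*^2:=t_*(1+2/Z_{t_*})\le4/3$. In $\mathcal N$, the transition is continuous if and only if $\cosh\gamma\le2$ and $b\le b_*$. In that case*

$$g_c=T(2+Z_t),\qquad\text{where}\quad t(1+2/Z_t)=b^2 .\tag{13}$$

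*Proof.* Lemmas 1 and 2, with $w=2$ and $\chi=\rho\|c\|$, give $P(0)=P_A(0)$. For $g\le g_A$ we have $P(0)\le P(g)\le P_A(g)=P_A(0)$. For $g>g_A$, Theorem 1 applies. This proves the first statement.

*Monotonicity of $\theta$.* Let $V$ be half the covariance operator of $\sigma\otimes\sigma$, so that $0\le V\le1/2$. Differentiating $\Lambda_t=tc$ gives $\dot\Lambda=(1-tV)^{-1}c$. Hence $|\dot\Lambda|\le2/(2-t)$ and

$$v\le\theta=\frac t2\langle c,\dot\Lambda\rangle\le\frac t{2-t}.$$

Put $Y=\langle\sigma,\dot\Lambda\sigma\rangle$, so that $|Y|\le|\dot\Lambda|$. A second differentiation gives

$$\frac{d^2\ln Z_t}{dt^2}=\frac34\mathrm{Var}\,Y+\frac t8\,\mathbb E(Y-\mathbb EY)^3\ge\frac{3-t|\dot\Lambda|}4\,\mathrm{Var}\,Y ,$$

where the averages are taken in the one-site measure. This is nonnegative for $t\le1$. So $Z_t$ and $\theta$ both increase on $[0,1]$.

*Location of the root.* Let $u=\cosh\gamma$, and let $c_0$ be the correlation at $\Lambda=0$. For any solution $\Lambda=tc\ge0$, the second Griffiths inequality gives $c\ge c_0$. Lazarević's inequality $(\sinh\gamma/\gamma)^3\ge\cosh\gamma$ gives $|c_0|^2\ge(\tanh\gamma/\gamma)^2\ge u^{-4/3}$. By Jensen's inequality $Z\ge2u\,e^{t|c_0|^2/2}$, and so

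$$Z+4v\ge2u+(u+2)\,u^{-4/3}\,t .\tag{14}$$

The function $(2-u)u^{4/3}/(2+u)$ decreases on $[1,2]$ from the value $1/3$. Thus the right side of (14) is at least $4$ when $t\ge2/3$. Since $Z_t+4\theta$ starts at $2u$, the root exists for $u\le2$, is unique, and satisfies $t_*\le2/3$. As $Z\ge2$, we obtain $b_*^2\le4/3$.

*Sufficiency.* Let $b\le b_*$, and put

$$\mathcal P(x)=\max_\Lambda\big[\ln(w+Z)-|\Lambda|^2/4b^2\big].$$

In $\mathcal N$ we have $P_A=\max_x[\mathcal P(x)-x^2/G]$. The problem defining $\mathcal P$ is strictly concave, because $b^2<2$. Its solution is $\Lambda_t$ with $t(1+w/Z_t)=b^2$. The left side of this equation has logarithmic derivative $(1-n\theta)/t>0$ on $(0,t_*]$. Hence $t\le t_*$ for every $x$.

Now $d\mathcal P/d(x^2)=n\tanh x/2x$. Differentiating $n/\rho=w/Z_t$, we find

$$\frac d{dx}\ln\frac{n\tanh x}x=\Big[\frac\rho{1-n\theta}-k(x)\Big]\tanh x .$$

This is negative exactly when $r(1-\theta)>1/k-1$. For $t\le t_*$ we have $Z_t\le4(1-\theta)$, so $r(1-\theta)\ge\frac12\cosh x$. It therefore suffices that $k>2/(2+\cosh x)$, which is equivalent to

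$$\sinh2x+\tfrac14(\sinh3x+\sinh x)-x(1+\cosh x+\cosh2x)>0 .$$

The linear term vanishes. For odd $m\ge3$, the coefficient of $x^m/m!$ is $2^m+(3^m+1)/4-m-m2^{m-1}$. It is zero for $m=3$ and positive for $m\ge5$.

So $\mathcal P$ is strictly concave in $x^2$ on the whole half line. Pairing sets in continuously at $G=2/n=2+Z_t$, which is (13).

*Necessity.* If the transition is continuous, there are paired maximizers with $x\to0$ as $g\downarrow g_c$. Inequality (9) gives $Z+4v\le4\cosh x$. By (14), $u\le2$ and $t\le2/3+o(1)$. Thus $\Lambda=\Lambda_t$.

The function $\max_\Lambda[\rho\ln Z-|\Lambda|^2/4b^2]$ has first derivative $\ln Z_t$ and second derivative $\theta/\rho$ in $\rho$. Maximality in $\rho$ therefore gives (9) with $\theta$ in place of $v$. Letting $x\to0$ yields $Z_t+4\theta\le4$. Hence $t\le t_*$ and $b\le b_*$. ∎

Put $\gamma_0=\operatorname{arccosh}2$. For each ratio $\Gamma/T<\gamma_0$, the tricritical point is

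$$T_{trict}=\frac{\sqrt2\,J}{b_*},\qquad g_{trict}=T_{trict}\,(2+Z_{t_*}).\tag{15}$$

If $J_0\le3J/2$, condition (11) holds whenever $b^2\le4/3$ and $\cosh\gamma\le2$. The entire line (13), including its end point (15), then lies in the interior of $\mathcal N$.

At $\Gamma=0$ the kernel is constant, and (12) becomes $e^{t/2}=2-t$. This gives $T_{trict}\approx1.35J$ and $g_{trict}\approx6.4J$, and the static calculation is exact. For $\Gamma>0$ it is not. Expanding (13) in $J/T$,

$$g_c=2T\Big[1+u+\frac{u^2}{1+u}\,|c_0|^2\frac{J^2}{T^2}+O(J^4/T^4)\Big],\qquad|c_0|^2=\frac{\tanh\gamma}{2\gamma}+\frac1{2u^2}.$$

The static approximation replaces $|c_0|^2$ by the strictly smaller number $(\tanh\gamma/\gamma)^2$. Similarly, expanding (12) near $\gamma_0$ gives, for $\Gamma\gg J$,

$$T_{trict}=\frac\Gamma{\gamma_0}+\frac8{3\sqrt3}\Big(\frac18+\frac{\sqrt3}{4\gamma_0}\Big)\frac{J^2}\Gamma+O(J^4/\Gamma^3).$$

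Here the static theory has $3/(4\gamma_0^2)$ in place of the bracket.

**The boundary with an arbitrary magnetic state.** Outside $\mathcal N$ we work directly with the quenched formula (3).

**Theorem 3.** *For all $J$ and $J_0$, every nonzero component $x$ of a maximizer in (3) satisfies*

$$\ln\frac{\cosh x+u}{1+u}\ge\frac{x\sinh x}{2(\cosh x+u)},\qquad u=\cosh\gamma .\tag{16}$$

*The transition is first order whenever $\cosh\gamma>2$. Moreover, $x\ge(2-o(1))\gamma$ as $\gamma\to\infty$, uniformly in all other parameters.*

*Proof.* Let $x=x_1>0$ and $w=w(x)$. The function $F$ is convex in $\ln w_1$, and at the maximizer it is touched from above by a smooth function. So it is differentiable there, with slope $n=2x\coth x/G$. By convexity, $n$ is the limiting density of nonmagnetic sites on sublattice 1.

Given the paths of sublattice 2, the sites of sublattice 1 are independent. Site $i$ is nonmagnetic with probability

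$$n_i=\frac w{w+Z(0,h_i)},\qquad h_i=\beta\sum_lK_{il}\sigma_l .$$

Jensen's inequality gives $Z(0,h_i)\ge z_0$, so $n_i\le\hat n:=w/(w+z_0)$.

The ratio $\mathcal Z_N(2,w_2)/\mathcal Z_N(w,w_2)$ is the Gibbs average of $\prod_i[1+n_i(2/w-1)]$. We apply Jensen's inequality to this average, and then use concavity of the logarithm in $n_i\in[0,\hat n]$. The result is

$$F(2,w_2)-F(w,w_2)\ge\frac n{\hat n}\ln\frac{2+z_0}{w+z_0}.$$

By maximality, the left side is at most $-x^2/G=-\frac12nx\tanh x$. This proves (16).

For small $x$, the left side of (16) minus the right side equals

$$-\frac{(u-2)\,x^4}{24(1+u)^2}+O(x^6).$$

If $u>2$, then $x$ is bounded away from zero uniformly in $g$, and the transition is first order.

Finally, let $\gamma\to\infty$. If $x-\gamma\to\infty$, then (16) becomes $x-\gamma+o(1)\ge(\frac12-o(1))x$, which is the claim. Suppose instead that $x-\gamma$ stays bounded above along a subsequence. Using $\ln(1+y)\le y$ in (16), we get

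$$\frac{\cosh x-1}{1+u}\ge\frac x2\coth\frac x2-1 .$$

The left side is bounded, so $x$ is bounded. But then the left side is $O(x^2/u)$, while the right side is at least a positive constant times $x^2$. This is impossible. ∎

The threshold $\cosh\gamma=2$ is the one contained in the Landau coefficients of Ref. [4] at $J=0$. Theorem 3 shows that no SG or AF order can make the transition continuous beyond it. For $J_0\le3J/2$ and $\Gamma\ge\sqrt{3/2}\,\gamma_0J\approx1.61J$, Theorems 2 and 3 together decide the order of the transition at every temperature.

**Low temperatures.** The largest singular value of the matrix $K$ tends to $2\kappa$ [18], where

$$\kappa=\begin{cases}\sqrt2\,J,&J_0\le\sqrt2\,J,\\ J_0/2+J^2/J_0,&J_0>\sqrt2\,J.\end{cases}$$

Let $-e_0$ be the ground state energy per site at $g=0$. We define the dilute branch of (5) by

$$P_d(g)=\max_{\rho\le\rho_d}f(\rho),\qquad\rho_d=\frac1{2\max(b^2,j)} .$$

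**Theorem 4.** *Let $\Gamma>\kappa$. There is $T_0>0$ such that, for $T<T_0$ and all $g$,*

$$P(g)=\max\{P(0),P_d(g)\}.\tag{17}$$

*Furthermore, $g_c=4e_0+O(T)$.*

*Proof.* For $\rho\le\rho_d$, Lemma 1 shows that the optimal $h$ in $f(\rho)$ vanishes. Lemma 2 applies with $\chi=\|c\|$, so $P\ge P_d$. Clearly also $P\ge P(0)$.

For the converse, suppose that a maximizer of (3) has $x_1>0$. Put $\alpha=\kappa/\Gamma<1$. All error terms below refer to $T\to0$ and are uniform in $g$. Keeping only states without magnetic sites gives $2P\ge G/2$.

On a paired sublattice, let $n_p=1-\rho_p$ be the slope found in the proof of Theorem 3. That theorem gives

$$Gn_p/2\ge x_p\ge(2-o(1))\gamma,\qquad n_p\ln w_p-x_p^2/G\le Gn_p^2/4+e^{-3\gamma}.\tag{18}$$

We also use the following consequence of convexity. If $F$ is bounded above by a term $\ln(w_p+a)$ for all $w_p$, then at a point of slope $n_p$ that term may be replaced by $S(\rho_p)+\rho_p\ln a+n_p\ln w_p$.

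*Both sublattices paired.* The exchange term is at most $\beta\kappa+o(1)$ per magnetic site. Hence $F\le\sum_p\ln(w_p+z_0e^{\alpha\gamma})$. Subtracting $G/2$ from $2P$ and using (18), we get

$$0\le\sum_p\Big[S(\rho_p)+\rho_p\big((1+\alpha)\gamma+\ln2\big)-\frac G4\rho_p(1+n_p)+e^{-3\gamma}\Big].$$

Put $\delta=(1-\alpha)/4$. Since $G(1+n_p)/4\ge Gn_p/2$, each bracket is at most $S(\rho_p)-2\delta\gamma\rho_p+e^{-3\gamma}$ for small $T$. Moreover $S(\rho)-\delta\gamma\rho\le e^{-\delta\gamma}$. It follows that

$$\delta\gamma(\rho_1+\rho_2)\le4e^{-\delta\gamma}.$$

As $\rho_d$ is of order $T^2$, we have $\rho_p<\rho_d/2$. Because $F$ is differentiable at this point, the sectors with densities near $(\rho_1,\rho_2)$ dominate $\mathcal Z_N$. The sector bound of section 2 now gives $P\le P_d$.

*Only sublattice 1 paired.* Integrate out sublattice 2 using Lemma 1 at $\Lambda=0$, where $\|c_0\|\le1/\gamma$. If sublattice 1 has $k_1$ magnetic sites, the fields on sublattice 2 satisfy $\sum_l|h_l|^2\le\beta^2\|K\|^2k_1$. Therefore

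$$F(w_1,2)\le\ln(w_1+z_0e^{2\alpha^2\gamma})+\ln(2+z_0),$$

and so

$$\frac G2\le2P\le\gamma(1+\rho_1+2\alpha^2\rho_1)+\frac G4n_1^2+O(1).\tag{19}$$

By (18) and the inequality $(2-n_1^2)/n_1\ge1+3\rho_1$,

$$\frac G4(2-n_1^2)\ge(1-o(1))\,\gamma\,(1+3\rho_1).$$

Since $\alpha<1$, (19) forces $\rho_1=o(1)$. It then gives $G/4\le(1+o(1))\gamma$, and hence $P\le(1+o(1))\gamma$.

This contradicts $P\ge\beta e_0$, because $e_0>\Gamma$. To check the latter inequality, it suffices by convexity to take $J_0=0$. Polarize all spins along $x$, and rotate spin $i$ of sublattice 1 towards $z$ by the angle $2\phi\sum_lK_{il}\sigma^z_l$. The averaged energy per site of this state is

$$-(\Gamma+2\phi J^2)\,e^{-4\phi^2J^2},$$

which is below $-\Gamma$ for small $\phi>0$. The second case is thus excluded, and (17) follows.

Finally, $P(0)=\beta e_0+O(1)$. Also $P_d=G/4+O(1)$, because $\rho_d=O(T^2)$. Equating the two gives $g_c=4e_0+O(T)$. ∎

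Theorem 4 does not require the unpaired state to be paramagnetic. For small $J$ it covers the AF ground states with $\Gamma<J_0<2\Gamma$, where $e_0=(J_0+\Gamma^2/J_0)/2+O(J)$. The PAIR line therefore depends on $J_0$ at low temperature, although it is independent of $J_0$ inside $\mathcal N$.

The theorem also covers all $\Gamma>\sqrt2J$ when $J_0\le\sqrt2J$. Numerical estimates for one lattice, quoted in Ref. [11], place the SG quantum critical point near $1.5$ times this field.

## 4 Conclusions

We have determined the PAIR boundary of the two-sublattice fermionic spin glass in a transverse field without the two approximations of Ref. [4]. For $g>g_A$, the one-site formula (5) is the exact quenched potential at every temperature. In the region $\mathcal N$ it gives the full boundary, with the continuous line (13) and the tricritical point (15). These results are global, so no earlier jump to another solution can occur. The static approximation is confirmed there at $\Gamma=0$ and corrected for $\Gamma>0$.

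Beyond that region, the transition is first order for all $T<\Gamma/\operatorname{arccosh}2$. For $\Gamma>\kappa$ and low $T$, it is a direct jump from the unpaired magnet to the dilute paired branch, and it ends at $g=4e_0$.

Some questions remain open. Outside $\mathcal N$ and outside the range of Theorem 4, we have the bound $g_c\le g_A$ and Theorem 3, but we have not located the line or excluded coexistence of pairing with magnetic order. This includes the low temperature boundary at small $\Gamma$. In (17), the quantities $P(0)$ and $e_0$ belong to the magnet without pairing, and we have not evaluated them. The boundaries among the AF, SG and mixed phases, and the effect of a nonzero chemical potential, are also left for future work.
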